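\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,total={6.6in,9.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Hn}{\mathcal{H}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
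\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\title{Kodaira Dimension of\\ Components of Hurwitz Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hurwitz spaces of genus $g$ covers of the line with $r$ unordered branch points, all of whose branch cycles are $k$-cycles.
Classical realizations of symmetric and alternating groups come from the cases $k=2$ and, after Mestre, $(k,g)=(3,0)$, in which these spaces are uniruled.
We prove that no other case is uniruled once $r$ is large in terms of $g$.
All the other components are then of general type, except possibly when $(k,g)=(3,1)$.
In genus zero, general type holds for all but finitely many pairs with $k\geq4$ and $r\geq5$.
As an application, the gluing of these components is not induced by any dominant rational operation on covers.
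\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a finite group.
Realizing $G$ regularly over $\Q$ by means of Hurwitz spaces \cite{FV91,Deb26} takes two steps: one finds a component defined over $\Q$, and then a rational point on it.

For the first step, Seguin \cite{Seg23} gives criteria for the component $xy$, obtained by gluing two components $x$ and $y$, to be defined over the same field as its factors.
He points out that the missing tool for the second step is an operation which glues the covers themselves over a number field.

Such an operation, if given by rational formulas, would force strong birational properties on the components.
The same is true of the usual way of producing points in high dimension, which is to parametrize a component.
Two infinite series of parametrized components are classical.
Rational functions with simple branching give the symmetric groups.
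Mestre \cite{Mes90} discovered that genus zero covers whose branch cycles are $3$-cycles can be parametrized too, and he used them to realize the double covers of the alternating groups.
Fried \cite{Fri10} determined the components of $3$-cycle covers in every genus, proved that they are defined over $\Q$, and raised the question of the density of their points over number fields.
Liu and Osserman \cite{LO08} proved that genus zero covers with $k$-cycles form a single component for every $k$, which is therefore defined over $\Q$.
The first step is thus complete in all these cases, and one is led to ask:

\begin{question}\label{qn:main}
For which cycle lengths and which genera does Mestre's parametrization have an analogue?
Does the gluing of the corresponding components come from an algebraic operation on covers?
\end{question}

Denote by $\Hn_{g,k,r}$ the space of connected genus $g$ covers of $\PP^1$ with $r$ unordered branch points whose branch cycles are $k$-cycles, taken up to automorphisms of $\PP^1$.
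It has dimension $r-3$.
Our main result is the following.

\begin{theorem}\label{thm:main}
For each $g\geq0$ there is an integer $r_0(g)$, independent of $k$, with the following properties.
Let $k\geq2$ and $r\geq5$, and let $H$ be a geometrically irreducible component of $\Hn_{g,k,r}$.
\begin{enumerate}
\item If $g=0$ and $k\leq3$, then $H$ is unirational over $\Q$. If $k=2$ and $r\geq r_0(g)$, then $H$ is uniruled.
\item Assume $r\geq r_0(g)$. If $k\geq4$, or if $k=3$ and $g\geq2$, then $H$ is of general type. If $k=3$ and $g=1$, then $H$ is not uniruled.
\item If $g=0$ and $k\geq4$, then $H$ is of general type, except for finitely many pairs $(k,r)$.
\end{enumerate}
In particular, for $r\geq r_0(g)$, the component $H$ is uniruled if and only if $k=2$ or $(k,g)=(3,0)$.
\end{theorem}

Earlier work on the Kodaira dimension of Hurwitz spaces deals mostly with $k=2$.
Farkas \cite{Far18} studies the transition from unirationality to general type, and Farkas and Mullane \cite{FM21} prove bigness results for the canonical class when the branch points are \emph{ordered}.
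A cover defined over $\Q$ need not have rational branch points, so it is the unordered space which matters for inverse Galois theory.
It is a quotient of the ordered space, and its fixed points have to be controlled.
We know of no earlier result showing that the spaces of Fried or of Liu and Osserman fail to be unirational in large dimension.

Section~\ref{sn:prelim} introduces the objects and their degenerations.
The proof then occupies three sections.
\begin{itemize}
\item Part (i) is proved in Section~\ref{sn:linear} by linear algebra.
It is classical for $k=2$. For $k=3$ it is Mestre's theorem in odd degree and a variant of his argument in even degree.
We include it to make the classification complete.
\item In Section~\ref{sn:inter}, we write the canonical class of any smooth model of $H$ as an explicit combination of divisors plus a pseudoeffective class (Proposition~\ref{prop:canonical}).
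The idea is to compute the cotangent classes at the branch points in two ways, from the ramification points and from the Hodge class, and to average the results with weights $2/3$ and $1/3$.
The second computation is a form of the Hodge class formula of \cite{KKZ11,GK11}.
This settles the case where $g=0$, $r$ is fixed and $k$ is large (Theorem~\ref{thm:largek}).
\item In Section~\ref{sn:val}, we show that the coefficients in this expression are non-negative when $r$ is large, which gives parts (ii) and (iii).
One ingredient is an estimate of Reid--Tai type, as in \cite{HM82}.
Corollary~\ref{cor:gluing} then answers the second half of Question~\ref{qn:main}: in all the non-uniruled cases, there is no dominant rational map from $x\times y$ to $xy$, even over $\CC$ and with auxiliary parameters.
\end{itemize}

We have not determined the Kodaira dimension when $(k,g)=(3,1)$, and we do not treat branch cycles with several non-trivial orbits.
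Our results do not exclude rational points on proper subvarieties, so they give no obstruction to the regular inverse Galois problem itself.

\section{Preliminaries}\label{sn:prelim}

\subsection{Notation}

Varieties are over $\CC$ unless another field is named.
For $\Q$-divisors on a smooth projective variety $X$, we write $D\equiv D'$ for numerical equivalence, and $D\succeq D'$ if $D-D'$ is pseudoeffective.
If $D\succeq D'$ and $D'$ is big, then $D$ is big.
If $K_X\succeq0$, then $X$ is not uniruled.
We use the following consequence of \cite[Theorem 0.2]{BDPP13}:

\begin{theorem}\label{thm:bdpp}
If $D$ has non-negative degree on every irreducible curve meeting some fixed dense open subset of $X$, then $D\succeq0$.
\end{theorem}

We put
\[
a(\ell)=\ell-\frac1\ell,\qquad c_0=\frac12,\qquad c_g=\frac1{8g(2g+1)}\quad(g\geq1).
\]
Throughout, we assume that $r\geq5$ and $c_gr\geq3/2$. In particular $r>2g+2$.

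\subsection{Main objects}

\subsubsection{Hurwitz spaces.}
A \emph{cover of type $(g,k,r)$} is a finite morphism $f:C\to\PP^1$ from a smooth connected projective curve of genus $g$ with exactly $r$ ramification points $x_1,\dots,x_r$, all of index $k$, whose images $b_1,\dots,b_r$ are distinct.
Its degree $n$ satisfies
\[
r(k-1)=2n+2g-2.
\]
Up to isomorphisms of the source and of the target, these covers, with a numbering of their branch points, are parametrized by a finite \'etale cover of $M_{0,r}$.
The space $\Hn_{g,k,r}$ is its quotient by $\Sym_r$.
It is defined over $\Q$.
By \cite{LO08}, the space $\Hn_{0,k,r}$ is geometrically irreducible whenever it is non-empty.

A deck transformation of $f$ fixes every $x_i$, so it is trivial because $r>2g+2$.
A general set of $r\geq5$ points of $\PP^1$ has no automorphisms.
Hence a dense open subset of $\Hn_{g,k,r}$ carries a universal family of covers of genus zero curves.

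\subsubsection{Smooth models and tautological classes.}
Fix a component $H$ of $\Hn_{g,k,r}$.
Choose a smooth projective variety $X$ birational to $H$ on which the maps given by $(\PP^1;\{b_i\})$ and $(C;\{x_i\})$ are morphisms:
\[
\beta:X\to\Mbar_{0,r}/\Sym_r,\qquad \sigma:X\to\Mbar_{g,r}/\Sym_r.
\]
Symmetric divisor classes on the moduli stacks descend to $\Q$-Cartier classes on these quotients.
We use the following classes on $X$.
\begin{itemize}
\item $\kappa$ is the pullback by $\beta$ of $K_{\Mbar_{0,r}}+\delta=\psi-\delta$, where $\delta$ is the boundary and $\psi=\sum\psi_i$ is the sum of the cotangent classes. The class $\psi-\delta$ is ample and $\beta$ is generically finite, so $\kappa$ is big.
\item $\Delta$ is the pullback by $\sigma$ of the total boundary of $\Mbar_{g,r}$.
\item For $g\geq1$, $\lambda$ is the Hodge class, which is nef, and $\Delta_g$ is the pullback of the boundary of $\Mbar_g$ (of $\Mbar_{1,1}$ if $g=1$). Finally, $\Omega$ is the sum over $i$ of the pullbacks of the cotangent class of $\Mbar_{g,1}$ by the maps given by $(C;x_i)$.
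\end{itemize}

\subsection{Degenerations}

Let $E$ be a prime divisor of $X$.
A germ of a curve transversal to $E$ at a general point defines a cover $f:C\to\PP^1$ over $K=\CC((t))$.
Let $v$ be the valuation of $\overline K$ with $v(t)=1$.
A generator of $\mathrm{Gal}(\overline K\mid K)$ permutes the $x_i$, and the $b_i$, by a permutation $\gamma\in\Sym_r$ of the \emph{labels} $1,\dots,r$.
If $i$ lies in a cycle of $\gamma$ of length $d$, then $x_i$ and $b_i$ are rational over $\CC((t^{1/d}))$.

Over a finite extension of $K$, the cover extends to an admissible cover \cite{HM82,ACV03}.
Its target is the stable model of $(\PP^1;b_1,\dots,b_r)$ and its source is a nodal model of $C$.
Let $T$ and $\Gamma$ be the dual graphs of the special fibers of the target and of the source.
The edge corresponding to a node with local equation $zz'=\pi$ has \emph{length} $v(\pi)$.
Each edge $\eps$ of $\Gamma$ lies above an edge $e$ of $T$, which we write $\eps\mid e$, with some local degree $\ell(\eps)$.
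Denoting lengths by $|\cdot|$, we have
\begin{equation}\label{eq:lengths}
|e|=\ell(\eps)\,|\eps|,\qquad \sum_{\eps\mid e}\ell(\eps)=n.
\end{equation}
An edge $e$ of the tree $T$ splits the labels into two sets. Let $i(e)\geq2$ be the size of the smaller one.

\begin{definition}
An edge $\eps$ of $\Gamma$ is a \emph{tail} if the corresponding node is separating and cuts off a subcurve of arithmetic genus zero.
Otherwise it is a \emph{core edge}.
If a tail cuts off $p$ of the points $x_i$, we put
\[
q(\eps)=\frac{p(r-p)}{r-1}\quad\text{if }g=0,\qquad q(\eps)=p\quad\text{if }g\geq1.
\]
For a core edge, we put $q(\eps)=c_gr$.
The edge $\eps$ is \emph{essential} if $q(\eps)>1$.
\end{definition}

If $g=0$, every edge is a tail and $q$ does not depend on the side chosen.
In all cases, either $q(\eps)\in\{0,1\}$ or $q(\eps)\geq3/2$.
The essential edges form a subdivision of the dual graph of the stable reduction of $(C;x_1,\dots,x_r)$.
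So the coefficient of $E$ in $\Delta$ is the total length of the essential edges.
Similarly, its coefficient in $\Delta_g$ is the total length of the core edges.

\begin{lemma}\label{lem:tails}
Let $\eps$ be a tail cutting off $p$ of the $x_i$. Then $\ell(\eps)-1\equiv p(k-1)\pmod 2$.
Moreover, $\ell(\eps)=1$ if $p=0$, and $\ell(\eps)=k$ if $p=1$.
\end{lemma}

\begin{proof}
We use induction on the number of components which are cut off.
Let $Z\simeq\PP^1$ be the one containing the node $\eps$.
The restriction of $f$ to $Z$ can ramify only at that node, at the points $x_i\in Z$, and at the other nodes of $Z$, to which the induction hypothesis applies.
Its total ramification is even, which gives the congruence.
If $p=0$, it has at most one ramification point, so it is an isomorphism.
If $p=1$, it has exactly one ramification point apart from $\eps$, of index $k$, so it is the map $z\mapsto z^k$.
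\end{proof}

\begin{lemma}\label{lem:count}
For every edge $e$ of $T$, we have $\sum_{\eps\mid e}q(\eps)\geq c_g\,i(e)$.
If no edge above $e$ is essential, then at least $i(e)$ edges above $e$ have $q=1$.
\end{lemma}

\begin{proof}
If a core edge lies above $e$, there is nothing to prove.
Assume that all edges above $e$ are tails.
If $e$ separates $b_i$ from $b_j$, then one of these tails separates $x_i$ from $x_j$.
For $g=0$, counting such pairs gives $\sum q(\eps)\geq i(e)(r-i(e))/(r-1)\geq i(e)/2$.

Now assume that $g\geq1$, or that no edge above $e$ is essential.
In the latter case, regard each tail as cutting off at most one point.
For each pair $(i,j)$ separated by $e$, either $x_i$ or $x_j$ is cut off by a tail above $e$.
So all the labels on one of the two sides of $e$ are cut off, and $\sum q(\eps)\geq i(e)$.
This proves the remaining claims.
\end{proof}

\section{The linear-algebraic approach}\label{sn:linear}

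In this section, we prove Theorem~\ref{thm:main}~(i).

\subsection{Transpositions}

The rational functions of degree $n$ with simple branching form a dense open subset of a projective space, so $\Hn_{0,2,r}$ is unirational over $\Q$.

Let $g$ be arbitrary, let $n\geq2g+3$, and let $f:C\to\PP^1$ be of type $(g,2,r)$.
The pencils in $H^0(C,f^*\mathcal O(1))$ which define covers of the same type form an open subset of a Grassmannian of dimension $2(n-g-1)>3$.
This open subset maps to $\Hn_{g,2,r}$ with fibers of dimension at most $\dim\mathrm{Aut}(C)\leq3$.
So there is a rational curve through the point defined by $f$.

\subsection{Three-cycles in genus zero}

The matrix in the next lemma underlies Mestre's construction.
It is also the Calogero--Moser matrix which appears in the recent solution \cite{Noe26} of Noether's problem for $\Alt_n$.

\begin{lemma}\label{lem:skew}
Let $m$ be odd and let $z_1,\dots,z_m$ be indeterminates.
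Let $Y$ be the skew-symmetric matrix with entries $1/(z_i-z_j)$ for $i\neq j$.
Then $\ker Y$ is spanned by a vector $u\in\Q(z_1,\dots,z_m)^m$ with $\sum u_j=1$, and no $u_j$ is zero.
\end{lemma}

\begin{proof}
The kernel is non-zero because $m$ is odd.
Embed $\Q(z_1,\dots,z_m)$ in $\mathbb R$ and put $D=\mathrm{diag}(z_j)$.
For $u\in\ker Y$ we have
\[
0=u^{\mathsf T}(DY-YD)u=\Big(\sum u_j\Big)^2-\sum u_j^2.
\]
So the linear form $\sum u_j$ is injective on $\ker Y$.
The normalized generator $u$ is equivariant under permutations of the $z_j$, so all its coordinates are non-zero.
\end{proof}

\begin{proposition}
The variety $\Hn_{0,3,r}$ is unirational over $\Q$.
\end{proposition}

\begin{proof}
Here $n=r+1$.
If $n$ is odd, apply Lemma~\ref{lem:skew} with $m=n$, and let $s=\sum u_j/(z-z_j)$.

If $n$ is even, apply it with $m=n-3$, and let $b=-\sum u_jz_j$.
The vector $(z_j+b)_j$ is orthogonal to $\ker Y$, so it equals $-Yu'$ for some vector $u'$.
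Let $\tau$ be a further indeterminate and let
\[
s=z+b+\sum_j\frac{u'_j+\tau u_j}{z-z_j}.
\]

In both cases, the Laurent expansion of $s$ at each $z_j$ has a simple pole and no constant term.
So $s^2dz$ has no residues, and $s^2dz=df$ for a rational function $f$ of degree $n$.
All zeros and poles of $df$ have even order, so all ramification indices of $f$ are odd.
Thus $f$ has at most $n-1$ branch points, with equality only if it is of type $(0,3,n-1)$.

If $n$ is odd, there are $n$ parameters. Up to order, they are recovered from the class of $f$ by choosing a fiber and a coordinate on the source, which are $4$ choices.
If $n$ is even, there are $n-2$ parameters. They are recovered by choosing one of the finitely many ramification points and an affine coordinate on its complement, which are $2$ choices.
In both cases, the class of $f$ depends on at least $n-4$ moduli.
So the generic $f$ has $n-1$ branch points, and our family, which is defined over $\Q$, dominates the irreducible variety $\Hn_{0,3,r}$.
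\end{proof}

\section{The intersection-theoretic approach}\label{sn:inter}

\subsection{A formula for the canonical class}

Let $X'\to X$ be the normal Galois cover obtained by numbering the branch points and choosing a component.
It maps to $\Mbar_{0,r}$.
Let $E'$ be a prime divisor of $X'$ above $E$.
Up to renumbering, its inertia group is generated by $\gamma$. Let $N$ be the order of $\gamma$.

\begin{definition}
Let $\eta$ be a local generator of $K_{\Mbar_{0,r}}+\delta$ at the image of the generic point of $E'$, seen as a rational form of top degree on $X'$. We put
\[
A(E)=\frac{\ord_{E'}(\eta)+1}{N}.
\]
For edges $\eps$ of $\Gamma$ and $e$ of $T$, we put
\[
w(\eps)=\frac{2k\,q(\eps)}{3\,\ell(\eps)}+\frac{a(\ell(\eps))}{3\,a(k)},\qquad
c(e)=\sum_{\eps\mid e}w(\eps)-1,\qquad
L(E)=\sum_e c(e)\,|e|.
\]
\end{definition}

Pullbacks of logarithmic forms are logarithmic, so $A(E)\geq0$.
For all but finitely many $E$, we have $A(E)=1$ and $L(E)=0$.

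\begin{lemma}\label{lem:hodge}
If $g\geq1$, then $\Omega\succeq2c_gr\Delta_g$.
If $g\geq2$, then $M\Omega\succeq\Delta$ for some $M>0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:bdpp}, it is enough to check these inequalities on complete curves whose general point is a cover of type $(g,k,r)$.
After a finite base change, we have a minimal regular semistable fibration of genus $g$ with sections $x_i$.
Let $\omega$ be its relative dualizing class and $\nu$ its number of nodes.
Then $\deg\Omega=\sum\omega\cdot x_i$, $\deg\Delta_g=\nu$ and $x_i^2=-\omega\cdot x_i$.

If $g=1$, then $\omega\cdot x_i=\nu/12=2c_1\nu$.

Let $g\geq2$.
The slope inequality $\omega^2\geq(4-4/g)\deg\lambda$ of \cite{CH88} and Noether's formula $12\deg\lambda=\omega^2+\nu$ give $\omega^2\geq(g-1)\nu/(2g+1)$.
By the Hodge index theorem, a divisor of degree zero on the fibers has non-positive square.
Applied to $\omega-(2g-2)x_i$, this gives $4g(g-1)\,\omega\cdot x_i\geq\omega^2$.
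Hence $\omega\cdot x_i\geq2c_g\nu$.
Applied to $\omega-(g-1)(x_i+x_j)$, it gives
\[
x_i\cdot x_j\leq\frac{g+1}{2(g-1)}\;\omega\cdot(x_i+x_j).
\]
The left-hand side is the total length, over all fibers, of the tails which cut off both $x_i$ and $x_j$.
Therefore $\deg\Delta\leq\nu+\sum_{i<j}x_i\cdot x_j\leq M\deg\Omega$, where $M$ depends only on $g$ and $r$.
\end{proof}

\begin{proposition}\label{prop:canonical}
There is a class $P$, with $P=0$ if $g=0$ and $P\succeq\frac k3\Omega\succeq0$ if $g\geq1$, such that
\[
\kappa\equiv\sum_EL(E)\,E+P
\qquad\text{and}\qquad
K_X\equiv\sum_E\big(A(E)+L(E)-1\big)E+P.
\]
\end{proposition}

\begin{proof}
A rational $m$-canonical form $\theta$ on $X$ satisfies $\ord_{E'}(\theta)+m=N(\ord_E(\theta)+m)$.
Apply this to the pullback of an $\Sym_r$-invariant rational section of $m(K_{\Mbar_{0,r}}+\delta)$.
We get $K_X\equiv\kappa+\sum(A(E)-1)E$.
It remains to prove the first formula. For $g\geq1$, we do so with
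\[
P=\frac{4}{a(k)}\lambda+\frac{2k}{3}\big(\Omega-c_gr\Delta_g\big),
\]
which satisfies $P\succeq\frac k3\Omega\succeq 0$ by Lemma~\ref{lem:hodge}.

By the hard Lefschetz theorem, complete intersections of very ample divisors span the space of numerical curve classes.
It thus suffices to compare degrees on a general such curve.
This curve meets each of the finitely many relevant divisors $E$ transversally and at general points.
After a finite base change, it carries a family of admissible covers $f:\mathcal C\to\mathcal P$, with disjoint sections $x_i$ of $\mathcal C$ and $b_i$ of $\mathcal P$.
We divide all intersection numbers by the degree of the base change, and sums over edges run over all the degenerate fibers of the original curve.
Thus $\deg\delta=\sum|e|$.
We also write $\psi$ for its degree $-\sum b_i^2$.
Near $x_i$ we have $f^*b_i=kx_i$, so
\begin{equation}\label{eq:self}
b_i^2=k\,x_i^2.
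\end{equation}

\emph{First computation of $\psi$.}
If $g=0$, then $-x_i^2-x_j^2$ is the total length of the edges separating $x_i$ from $x_j$.
If $g\geq1$, then $-x_i^2$ is the degree of the cotangent class of $(C;x_i)\in\Mbar_{g,1}$ plus the total length of the tails cutting off $x_i$.
Both facts follow by resolving $\mathcal C$ and contracting $(-1)$-curves in the fibers.
Summing over pairs in the first case and over $i$ in the second, and using \eqref{eq:self}, we get
\begin{equation}\label{eq:psi1}
\psi=k\deg\Omega+k\sum_{\eps\text{ tail}}q(\eps)\,|\eps|,
\end{equation}
where $\Omega=0$ if $g=0$.

\emph{Second computation of $\psi$.}
The relative dualizing classes satisfy $\omega_{\mathcal C}=f^*\omega_{\mathcal P}+(k-1)\sum x_i$.
By \eqref{eq:self},
\[
\omega_{\mathcal C}^2=n\,\omega_{\mathcal P}^2+2(k-1)\psi-\frac{(k-1)^2}{k}\psi=n\,\omega_{\mathcal P}^2+a(k)\psi.
\]
Noether's formula gives $\omega_{\mathcal P}^2=-\sum|e|$ and $\omega_{\mathcal C}^2=12\deg\lambda-\sum|\eps|$, where $\lambda=0$ if $g=0$.
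With \eqref{eq:lengths}, this yields
\begin{equation}\label{eq:psi2}
a(k)\,\psi=12\deg\lambda+\sum_e|e|\sum_{\eps\mid e}a(\ell(\eps)).
\end{equation}

Multiply \eqref{eq:psi1} by $2/3$ and \eqref{eq:psi2} by $1/(3a(k))$, add, and subtract $\deg\delta$.
For $g\geq1$, the sum of $q(\eps)|\eps|$ over the core edges is $c_gr\deg\Delta_g$.
We obtain $\deg\kappa=\sum c(e)|e|+\deg P$, as required.
\end{proof}

\subsection{Estimates for the coefficients}

For an essential edge, put $h(\eps)=\ell(\eps)\,(w(\eps)-1)$.

\begin{lemma}\label{lem:weights}
Let $E$ be a prime divisor of $X$.
\begin{enumerate}
\item Every essential edge satisfies $h(\eps)\geq k\left(\frac23q(\eps)-\frac34\right)\geq\frac k4$. If $k=3$ and $\eps$ is a tail, then $h(\eps)\geq2q(\eps)-2$.
\item $L(E)\geq\sum h(\eps)|\eps|$, where the sum is over the essential edges.
\item Every edge $e$ of $T$ satisfies $c(e)\geq\frac1{10}\sqrt{c_g\,i(e)}$. If no edge above $e$ is essential, then $c(e)\geq i(e)-1$.
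\item If $\gamma=1$ and $\Gamma$ has no essential edge, then $A(E)+L(E)\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a=a(k)$, $\ell=\ell(\eps)$ and $q=q(\eps)$.
By Lemma~\ref{lem:tails}, we have $w=0$ if $q=0$, and $w=1$ if $q=1$.
\begin{enumerate}
\item Minimizing over real $\ell$, we find
\[
h=\frac{2kq}3+\frac{\ell^2-1}{3a}-\ell\;\geq\;\frac{2kq}3-\frac{3a}4-\frac1{3a}\;\geq\;\frac{2kq}3-\frac{3k}4.
\]
The last step amounts to $4k^2\leq9(k^2-1)$.
Since $q\geq3/2$, we get $h\geq k/4$.
If $k=3$, then $h=2q-2+(\ell-3)(\ell-5)/8$, and the local degree of a tail is odd by Lemma~\ref{lem:tails}.

\item By Lemma~\ref{lem:count}, some edge above $e$ has $q>0$.
So $c(e)$ is at least the sum of $w(\eps)-1$ over the edges $\eps\mid e$ with $q>0$.
Multiply by $|e|=\ell(\eps)|\eps|$ and sum over $e$.

\item If $q\geq1$, the inequality between arithmetic and geometric means gives
\[
w=\frac1\ell\Big(\frac{2kq}3-\frac1{3a}\Big)+\frac{\ell}{3a}\;\geq\;\frac23\sqrt{\frac{2kq}a-\frac1{a^2}}\;\geq\;\frac23\sqrt{2q}.
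\]
Suppose that only one edge above $e$ has $q>0$. It is essential by Lemma~\ref{lem:count}, so $q\geq3/2$ and $c(e)=w-1\geq\sqrt q/10$.
Suppose that there are at least two. Each has $w\geq1$, so $c(e)\geq\frac12\sum w\geq\frac1{10}\sqrt{\sum q}$.
Both claims now follow from Lemma~\ref{lem:count}.

\item The $b_i$ are $K$-rational, so the lengths $|e|$ are integers.
If $T$ has an edge, then $L(E)\geq1$ by (iii).
Otherwise, the image of $E'$ meets $M_{0,r}$, so $\eta$ is regular along $E'$ and $A(E)\geq1$. \qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{prop:big}
The divisor $\Delta$ is big. If $g\geq2$, then $\Omega$ is big.
\end{proposition}

\begin{proof}
The first computation in the proof of Proposition~\ref{prop:canonical}, applied to the target, gives the standard relation
\[
\kappa\equiv\sum_EL_0(E)\,E,\qquad L_0(E)=\sum_e\Big(\frac{i(e)(r-i(e))}{r-1}-1\Big)|e|.
\]
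Let $D$ be the sum of the prime divisors for which $T$ has an edge but $\Gamma$ has no essential edge.
On the components of $D$, we have $L>L_0$ by Lemma~\ref{lem:weights}~(iii).
Outside the support of $D+\Delta$, we have $L=L_0=0$.
By Proposition~\ref{prop:canonical}, $\sum(L_0(E)-L(E))E\equiv P\succeq0$.
Hence $M\Delta\succeq D$ for some $M>0$.
Since $\kappa$ is equivalent to a divisor supported on $D+\Delta$, we deduce that $M'\Delta\succeq\kappa$ for some $M'>0$.
So $\Delta$ is big.
The second claim follows from Lemma~\ref{lem:hodge}.
\end{proof}

\subsection{Long cycles in genus zero}

\begin{theorem}\label{thm:largek}
For each $r\geq5$ there is an integer $k_0(r)$ such that $\Hn_{0,k,r}$ is of general type, when it is non-empty, for all $k\geq k_0(r)$.
\end{theorem}

\begin{proof}
Since $\Delta=\sigma^*\delta$ is big, the morphism $\sigma$ is generically finite, hence dominant.
Choose an effective Cartier divisor $Z$ on $\Mbar_{0,r}/\Sym_r$ which contains the images of all points with a non-trivial stabilizer.
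It does not depend on $k$.
We bound the coefficient $A(E)+L(E)-1$ in three cases.
\begin{itemize}
\item Suppose that $E$ has coefficient $\mu>0$ in $\Delta$. The $x_i$ are rational over $\CC((t^{1/N}))$, so $\mu\geq1/N\geq1/r!$. By Lemma~\ref{lem:weights}~(i) and (ii), $A(E)+L(E)-1\geq(k/4-r!)\mu$.
\item Suppose that $E$ is not in the support of $\Delta$ and that $\gamma=1$. The coefficient is non-negative by Lemma~\ref{lem:weights}~(iv).
\item Suppose that $E$ is not in the support of $\Delta$ and that $\gamma\neq1$. The limit of $(C;x_1,\dots,x_r)$ in $M_{0,r}$ is fixed by $\gamma$, so $\sigma(E)\subseteq Z$. The coefficient is at least $-1$.
\end{itemize}
Proposition~\ref{prop:canonical} gives $K_X\succeq\sigma^*\big((k/4-r!)\delta-Z\big)$.
The boundary $\delta$ supports an ample divisor, so it is big, and the right-hand side is big when $k$ is large in terms of $r$.
\end{proof}

\section{The valuative approach}\label{sn:val}

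We now let $r$ grow, with $k\geq3$ arbitrary.
The difficulty comes from the denominators of the lengths, which are governed by $\gamma$.
If $\gamma$ moves many labels, these denominators may be large, but an estimate of Reid--Tai type compensates for them.
If $\gamma$ moves few labels, the curve $C$ has many $K$-points, and we use these to bound the denominators.

\subsection{Monodromy with large support}

\begin{lemma}\label{lem:age}
If $\gamma$ moves at least $r/4$ labels, then
\[
S(E):=A(E)+\sum_e\big(i(e)-1\big)|e|\;\geq\;\frac r{32}-1.
\]
\end{lemma}

\begin{proof}
Call a vertex $u$ of $T$ \emph{central} if every branch of $T$ at $u$ carries at most $r/2$ labels.
Either there is one central vertex, or there are two, joined by an edge $e_0$ with $r/2$ labels on each side.

Fix a central vertex $u$. Regard each label attached to $u$ as a branch by itself.
Let $U$ be the quotient by $\PGL_2$ of the set of $(b_i)\in(\PP^1)^r$ such that $b_i\neq b_j$ whenever $i$ and $j$ lie in different branches at $u$.
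There are at least three branches, so $U$ is isomorphic to an open subset of $(\PP^1)^{r-3}$.
The birational map $\Mbar_{0,r}\dashrightarrow U$ is a morphism near the image of the generic point of $E'$.
Along the boundary divisor corresponding to an edge $e$, it makes $i(e)$ points collide.
So a local generator $\eta_U$ of $K_U$ is the product of $\eta$, of a unit, and of the local equations of these boundary divisors raised to the powers $i(e)-1$.
Hence
\begin{equation}\label{eq:S}
N\,S(E)=\ord_{E'}(\eta_U)+1.
\end{equation}

Let $\gamma'$ be a power of $\gamma$ which fixes $u$. Let $N'$ be its order and $m$ the number of labels which it moves.
We claim that
\begin{equation}\label{eq:age}
\ord_{E'}(\eta_U)+1\;\geq\;N'\Big(\frac m4-1\Big).
\end{equation}
The element $\gamma'$ fixes $E'$ pointwise and acts on its conormal line by a primitive $N'$-th root of unity $\zeta$.
It also acts on $U$, and fixes the image $y\in U$ of a general point of $E'$.
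Choose local coordinates $z_j$ at $y$ on which it acts by $\zeta^{\alpha_j}$, with $0\leq\alpha_j<N'$.
Then $\ord_{E'}(z_j)$ is non-negative and congruent to $\alpha_j$ modulo $N'$.
The form $\bigwedge dz_j/z_j$ has at most a simple pole along $E'$, so $\ord_{E'}(\eta_U)+1\geq\sum\alpha_j$.

The tangent space of $U$ at $y$ is the quotient of $\bigoplus T_{b_i}\PP^1$ by $\mathfrak{sl}_2$.
A cycle of $\gamma'$ of length $d\geq2$ contributes to the direct sum all the $d$-th roots of some root of unity.
Their exponents $\alpha/N'$ add up to at least $(d-1)/2\geq d/4$.
The eigenvalues on $\mathfrak{sl}_2$ have the form $1,\xi,\xi^{-1}$, and their exponents add up to at most $1$.
This proves \eqref{eq:age}.

If $\gamma$ fixes $u$, then \eqref{eq:S} and \eqref{eq:age} with $\gamma'=\gamma$ give $S(E)\geq r/16-1$.

Otherwise, $\gamma$ exchanges the ends of $e_0$ and $\gamma^2$ fixes $u$.
If $\gamma^2$ moves at least $r/4$ labels, take $\gamma'=\gamma^2$. Since $N'\geq N/2$ and $S(E)\geq0$, we get $S(E)\geq r/32-1/2$.

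In the remaining case, more than $3r/4$ of the $b_i$ are rational over $\CC((t^{1/2}))$.
The permutation $\gamma$ preserves this set of labels, so half of them lie on each side of $e_0$.
In the tree spanned by these points, $e_0$ is contained in an edge whose length is a positive multiple of $1/2$.
Every edge $e$ of $T$ contained in it has $i(e)\geq3r/8$.
So $S(E)\geq\frac12(3r/8-1)$.
\end{proof}

\subsection{The local inequality}

\begin{proposition}\label{prop:local}
There is an integer $r_0(g)$ such that the following holds when $r\geq r_0(g)$, for every prime divisor $E$ of $X$.
\begin{enumerate}
\item If $k\geq4$, then $A(E)+L(E)\geq1$, and the inequality is strict if $E$ is in the support of $\Delta$.
\item If $k=3$ and $g\geq1$, then $A(E)+L(E)\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof, ``$r$ large'' means large in terms of $g$ alone.

\medskip\noindent\textbf{Step 1: Reduction to the case where most points are rational.}
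Suppose that $\gamma$ moves at least $r/4$ labels.
By Lemma~\ref{lem:weights}~(iii), we have $c(e)\geq\frac1{10}\sqrt{c_g/r}\,(i(e)-1)$.
Lemma~\ref{lem:age} then gives
\[
A(E)+L(E)\geq\frac1{10}\sqrt{\frac{c_g}r}\,\Big(\frac r{32}-1\Big),
\]
which exceeds $1$ for $r$ large.
From now on, we assume that more than $3r/4$ of the $x_i$ are $K$-rational.

\medskip\noindent\textbf{Step 2: Reduction to the case where $C$ has a smooth model over $\CC[[t]]$.}
If $g=0$, take a central vertex of the tree spanned by the $K$-rational points $x_i$.
It is determined by three $K$-points, so it defines a smooth model over $\CC[[t]]$.
In this model, each residue class contains at most half of the rational $x_i$, hence at most $5r/8$ of all the $x_i$.

Let $g\geq1$, and put $N_g=|\mathrm{GL}_{2g}(\mathbb F_3)|$.
The $3$-torsion of the Jacobian is rational over $K_1=\CC((t^{1/N_g}))$, so $C$ has semistable reduction over $K_1$.
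If this reduction is singular, the core edges have total length at least $1/N_g$.
They have $q=c_gr$, so $L(E)>1$ for $r$ large, by Lemma~\ref{lem:weights}~(i) and (ii).

Suppose that the reduction is smooth and that $\mathrm{Gal}(K_1\mid K)$ acts non-trivially on it.
The $K$-points of $C$ reduce to fixed points, of which there are at most $2g+2$.
So at least $3r/(8g+8)$ of the rational $x_i$ have the same reduction.
In a local coordinate over $K_1$, their differences have valuation at least $1/N_g$.
They are therefore all cut off by each edge of a path of tails of total length at least $1/N_g$.
Again $L(E)>1$ for $r$ large.

If instead the action is trivial, the quotient of the smooth model by $\mathrm{Gal}(K_1\mid K)$ is a smooth model of $C$ over $\CC[[t]]$.

\medskip\noindent\textbf{Step 3: The points have distinct reductions.}
Conjugate points have the same reduction in a model over $\CC[[t]]$.
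So if the $x_i$ have distinct reductions in our smooth model, then $\gamma=1$, and there is no essential edge.
In this case $E$ is not in the support of $\Delta$, and we conclude by Lemma~\ref{lem:weights}~(iv).

\medskip\noindent\textbf{Step 4: Some points collide.}
Suppose that a residue class contains exactly $p\geq2$ of the $x_i$.
Let $z$ be a coordinate on this residue disc, defined over $\CC[[t]]$, and let $z_1,\dots,z_p$ be the coordinates of these points.
They form a Galois-stable set, so their mean $z_0$ lies in $K$.
As the residue characteristic is zero,
\[
\rho:=\min_{i\neq j}v(z_i-z_j)=\min_iv(z_i-z_0)>0.
\]
Choose $i$ achieving the last minimum, and let $d$ be the degree of $z_i$ over $K$.
Then $\rho\geq1/d$, and $d\leq\min(p,r/4)$ by Step 1.

The graph $\Gamma$ contains a path of length $\rho$ each of whose edges is an essential tail cutting off exactly these $p$ points.
Let $q$ be the common value of $q(\eps)$ on this path, and $h$ the least value of $h(\eps)$ on it.
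By Lemma~\ref{lem:weights}~(ii),
\[
L(E)\geq\frac{h}{\min(p,r/4)}.
\]

If $k=3$ and $g\geq1$, then $h\geq2p-2\geq p$, so $L(E)\geq1$.

Let $k\geq4$, so that $h\geq\frac83q-3$.
If $g\geq1$, then $q=p$ and $h>p$.
If $g=0$, then $q=p(r-p)/(r-1)$ and $p\leq5r/8$, and there are three cases.
\begin{itemize}
\item If $p=2$, then $h\geq\frac{16(r-2)}{3(r-1)}-3>2$ for $r>17$.
\item If $3\leq p\leq r/4$, then $q>3p/4$, so $h>2p-3\geq p$.
\item If $r/4\leq p\leq5r/8$, then $q\geq3r/16$, so $h\geq r/2-3>r/4$ for $r>12$.
\end{itemize}
In each case $L(E)>1$.
\end{proof}

\begin{remark}
For $g=0$, the proof allows $r_0(0)=250\,000$. We have not tried to optimize this value.
Mestre's case fails only narrowly.
When $k=3$, $g=0$ and two conjugate ramification points collide, the bound in Lemma~\ref{lem:weights}~(i) is $2-4/(r-1)$, whereas Step 4 requires $2$.
In positive genus the term $4/(r-1)$ disappears.
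\end{remark}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We enlarge $r_0(g)$ so that $r\geq r_0(g)$ implies $c_gr\geq3/2$ and $n\geq2g+3$.
Part (i) was proved in Section~\ref{sn:linear}.

For part (ii), combine Propositions~\ref{prop:canonical} and~\ref{prop:local}.
If $k\geq4$, the divisor $\sum(A(E)+L(E)-1)E$ is effective and its support contains that of $\Delta$.
So $K_X\succeq\mu\Delta$ for some $\mu>0$, and $K_X$ is big by Proposition~\ref{prop:big}.
If $k=3$ and $g\geq1$, then $K_X\succeq P\succeq\Omega\succeq0$, so $X$ is not uniruled.
If moreover $g\geq2$, then $\Omega$ is big by Proposition~\ref{prop:big}, and so is $K_X$.

Part (iii) follows from part (ii) when $r\geq r_0(0)$, and from Theorem~\ref{thm:largek} for each of the finitely many other values of $r$.
\end{proof}

\subsection{Applications and examples}

We return to the setting of \cite{Seg23}, with $G=\Sym_n$.
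A component of the Hurwitz scheme of marked $G$-covers with $r$ branch points has dimension $r$ and corresponds to a braid orbit of $r$-tuples of product one.
The product $xy$ of two components corresponds to the concatenation of tuples.
If the entries of a tuple are $k$-cycles and generate a transitive group, then the associated covers of degree $n$ have some type $(g,k,r)$.
The component of marked covers then dominates a component of $\Hn_{g,k,r}$.

\begin{corollary}\label{cor:gluing}
Let $x,y$ be components of marked $\Sym_n$-covers, represented by non-empty tuples of $k$-cycles which together generate a transitive group.
Let $(g,k,r)$ be the type associated with $xy$.
Assume that $r\geq r_0(g)$, $k\geq3$ and $(k,g)\neq(3,0)$.
\begin{enumerate}
\item For every $m\geq0$, there is no dominant rational map $x\times y\times\mathbb A^m\dashrightarrow xy$ over $\CC$.
\item Assume moreover that $(k,g)\neq(3,1)$, and assume the Bombieri--Lang conjecture. Then the points of $xy$ over any given number field are not Zariski dense.
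\end{enumerate}
\end{corollary}

\begin{proof}
Let $H$ be the component of $\Hn_{g,k,r}$ dominated by $xy$.
\begin{enumerate}
\item Such a map would give a dominant rational map from $V=x\times y\times\mathbb A^m$ to $H$.
The affine group of the line acts on $x$ and on $y$. Its stabilizers are finite, since the covers have at least two branch points.
Together with the translations of $\mathbb A^m$, this gives an action of a connected linear group on $V$ with orbits of dimension $m+4$.
These orbits are unirational and $H$ is not uniruled, so a general orbit is contracted to a point.
Hence $\dim H\leq(r+m)-(m+4)=r-4$, contradicting $\dim H=r-3$.
\item The conjecture states that the points of a positive-dimensional variety of general type over a number field are not Zariski dense. Apply it to $H$. \qedhere
\end{enumerate}
\end{proof}

\begin{example}
For $r\geq n\geq5$, Fried \cite{Fri10} shows that the space of $\Alt_n$-covers with $r$ three-cycles has two components, distinguished by the spin lifting invariant and both defined over $\Q$.
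The associated covers of degree $n$ have genus $g=r-n+1$.
For fixed $g\geq1$ and large $n$, neither component is unirational, even over $\CC$.
For $g\geq2$, their quotients by $\PGL_2$ are of general type, since they are finite over components of $\Hn_{g,3,r}$.
\end{example}

\begin{example}
Mestre's construction solves the equation $P'Q-PQ'=R^2$ in polynomials, with enough free parameters to reach the general genus zero cover with $3$-cycles.
The covers $P/Q$ of type $(0,k,r)$ satisfy $P'Q-PQ'=R^{k-1}$.
By Theorem~\ref{thm:main}~(iii), for all but finitely many pairs with $k\geq4$ and $r\geq5$, a very general solution of this type lies in no rationally parametrized family other than those obtained by changing coordinates on the source and on the target.
\end{example}

\end{document}
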